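\documentclass[11pt,reqno]{article}
\usepackage{geometry,amsmath,amsthm,amssymb,enumerate,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\NN}{\mathbb N}
\newcommand{\indi}{\mathbf 1}

\begin{document}

\title{The critical min-plus binary tree: logarithmic correction,\\ edge profile and local limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_N$ be the value at the root of Pemantle's critical min-plus tree. Auffinger and Cable showed that $\log X_N/\sqrt{\pi^2N/3}$ has a Beta$(2,1)$ limit. We determine the law of $X_N$ on the scale of $X_N$ itself. We locate its upper edge up to a factor $1+o(1)$, identify the profile there, and prove a local limit theorem that is uniform over all positive integers. It follows that the rate of convergence to the Beta law is exactly of order $\log N/\sqrt N$, and that $\EE X_N\sim A N^{-1/2-3\zeta(3)/\pi^2}e^{\pi\sqrt{N/3}}$ for a constant $A>0$.
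\end{abstract}

\section{Introduction and main results}

Put the value $1$ at each leaf of a complete binary tree with $N$ levels. Every other vertex tosses an independent fair coin and, according to the outcome, takes either the sum or the minimum of the values of its two children. Let $X_N$ be the value at the root. Thus $X_1=1$ and, if $X_N'$ is an independent copy of $X_N$,
\begin{equation}\label{eq:rde}
X_{N+1}\overset{d}{=}\begin{cases}X_N+X_N'&\text{with probability }1/2,\\ \min(X_N,X_N')&\text{with probability }1/2.\end{cases}
\end{equation}
This is also the distance between the two terminals of the critical series-parallel graph of Hambly and Jordan \cite{HJ}. Answering a question of Pemantle, Auffinger and Cable \cite{AC} proved that, with $c=\pi^2/3=2\zeta(2)$,
\begin{equation}\label{eq:AC}
\lim_{N\to\infty}\PP\big(\log X_N\le\theta\sqrt{cN}\big)=\theta^2,\qquad 0\le\theta\le1.
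\end{equation}
This describes $X_N$ up to a factor $e^{o(\sqrt N)}$. Here we ask what the law of $X_N$ looks like when no such factor is neglected.

The limit \eqref{eq:AC} has since been extended in several directions. The same Beta law appears for asymmetric hipster random walks \cite{ABC}. Morfe \cite{Morfe} obtained it for a large class of recursions and arbitrary initial laws, and found the scaling limit when the coin has a bias of order $1/N$. The analogue for the effective resistance is due to Morfe \cite{Morfe} and to Chen, Duquesne and Shi \cite{CDS}. Exponential growth rates for a biased coin are studied in \cite{CDDS,DHLZ}. All these results concern the leading order of the logarithm. Simulations by Mendon\c ca \cite{Men} show large finite-depth corrections to \eqref{eq:AC}. To our knowledge, neither a rate in \eqref{eq:AC}, nor a second-order term, nor a local version was known.

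To state our result, set $\kappa=\zeta(3)/\zeta(2)=0.7307\ldots$ and define $b_0=0$ and
\begin{equation}\label{eq:bdef}
b_k=1+\Big(1+\sum_{i,j\ge1,\ i+j\le k}\beta_i\beta_j\Big)^{1/2},\qquad \beta_k=b_k-b_{k-1}\qquad(k\ge1).
\end{equation}
In Section \ref{sec:prelim} we show that $\beta_k\sim 2\log k/(ck)$ and that the limit
\[
\gamma=\lim_{k\to\infty}\big(\sqrt{cb_k}-\log k-\kappa\log\log k\big)
\]
exists and is finite. We also construct there a continuous decreasing function $\varphi:[0,\infty)\to(0,1]$ with $\varphi(0)=1$, which decays faster than every power and solves
\begin{equation}\label{eq:wave}
\varphi(z)=\frac1{\zeta(2)}\iint_{u,v\le1<u+v}\varphi(zu)\varphi(zv)\,\frac{du\,dv}{uv}.
\end{equation}
Finally, put
\[
M_N=e^{-\gamma}(cN)^{-\kappa/2}e^{\sqrt{cN}}.
\]

\begin{theorem}\label{thm:main}
The following hold as $N\to\infty$.
\begin{enumerate}[(a)]
\item Uniformly for $1\le x\le\log M_N$,
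\[
\PP(\log X_N\le x)=\frac{(x+\kappa\log x+\gamma)^2}{cN}+O\Big(\frac{\log N}{N}+\frac{e^x}{M_N\sqrt N}\Big).
\]
\item For every $z>0$,
\[
\PP(X_N>zM_N)\sim\frac{2}{\sqrt{cN}}\int_z^\infty\varphi(w)\,\frac{dw}{w}.
\]
\item The point probabilities satisfy
\[
\sup_{k\ge1}\Big|\frac{N\,\PP(X_N=k)}{\beta_k}-\varphi\Big(\frac{k}{M_N}\Big)\Big|\longrightarrow0.
\]
\end{enumerate}
\end{theorem}

Taking $x=\theta\sqrt{cN}$ in (a) gives \eqref{eq:AC} together with its correction terms. Part (b) says that the law of $\log X_N$ ends in a front of bounded width. The front lags behind $\sqrt{cN}$ by $\frac\kappa2\log N+O(1)$, which is reminiscent of Bramson's correction for branching Brownian motion \cite{Bramson}. Our estimates also give the exact rate in \eqref{eq:AC} and the asymptotics of all positive moments.

\begin{corollary}\label{cor:main}
As $N\to\infty$,
\begin{align}
\sup_{\theta\ge0}\Big|\PP\big(\log X_N\le\theta\sqrt{cN}\big)-\min(\theta^2,1)\Big|&=\frac{\kappa\log N+O(1)}{\sqrt{cN}},\label{eq:rate}\\
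\EE\log X_N=\frac23\sqrt{cN}-\frac\kappa2\log(cN)+\frac\kappa2-\gamma&+O\Big(\frac{\log N}{\sqrt N}\Big),\label{eq:Elog}
\end{align}
and, for every $r>0$,
\begin{equation}\label{eq:mom}
\EE X_N^r\sim\frac{2M_N^r}{\sqrt{cN}}\int_0^\infty w^{r-1}\varphi(w)\,dw.
\end{equation}
\end{corollary}

The first term of \eqref{eq:Elog} is \cite[Corollary 1]{AC}. In Section \ref{sec:other} we also show that random leaf values asymptotically multiply $X_N$ by the bottom of their support.

We now describe the strategy. For a measure $\mu$ on $\NN=\{1,2,\dots\}$ let
\[
F_\mu(k)=\sum_{j\le k}\mu(j),\qquad Q_\mu(k)=\frac12\sum_{(i,j)\in\Delta_k}\mu(i)\mu(j),\qquad\Delta_k=\{(i,j)\in\NN^2:i,j\le k<i+j\}.
\]
If $\mu$ has mass at most $1$, we regard it as a law on $\NN\cup\{\infty\}$ and write $T\mu$ for its image under one step of \eqref{eq:rde}. For two independent samples from $\mu$, the minimum has distribution function $2F_\mu-F_\mu^2$ and the sum has distribution function $F_\mu^2-2Q_\mu$. Hence
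\begin{equation}\label{eq:rec}
F_{T\mu}=F_\mu-Q_\mu.
\end{equation}
Since both operations are nondecreasing, a monotone coupling gives
\begin{equation}\label{eq:mono}
F_\mu\le F_\nu\quad\Longrightarrow\quad F_{T\mu}\le F_{T\nu}.
\end{equation}
Definition \eqref{eq:bdef} says that the infinite measure $\beta$ satisfies $Q_\beta=F_\beta$. Thus \eqref{eq:rec} formally sends $a\beta$ to $(a-a^2)\beta$. We turn $\beta$ into a probability measure by a cutoff $\psi(k/M)$, where $\psi$ is a strict supersolution or subsolution of \eqref{eq:wave} close to $\varphi$. The resulting upper and lower bounds lose only $O(\log N)$ units of time. The front needs a time of order $\sqrt N$ to advance by one unit, so this loss vanishes in the limit.

We close the introduction with the origin of the ingredients. Comparison with sub- and supersolutions is the method of \cite{AC}, and is also used in \cite{CDDS,CDS,DHLZ}. The sequence $b_k$ appears in \cite{AC}, with its index shifted by one, where it is computed numerically to handle bounded $k$. The constant $\zeta(3)$ arises in \cite{CDS,Morfe} through the second-order term in the expansion of the recursion, and $\kappa$ has the same source. Equation \eqref{eq:wave} is a fixed point equation for the smoothing transform, and we solve it by the classical construction \cite{KP,DL}. The monotonicity of $k\mapsto\PP(X_N=k)$, which we need for (c), is attributed in \cite{AC} to unpublished work of A.~Chen and of T.~Cheetham-West. We include proofs of everything we use, and we do not rely on \eqref{eq:AC}.

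\section{The sequence $b_k$ and the profile $\varphi$}\label{sec:prelim}

Let $(U,V)$ have density $1/(\zeta(2)uv)$ on $\{u,v\le1<u+v\}$. Each coordinate has density
\[
\frac{-\log(1-u)}{\zeta(2)u}=\frac1{\zeta(2)}\sum_{j\ge1}\frac{u^{j-1}}j,\qquad 0<u<1,
\]
which indeed has total mass $1$. Put $S=-\log U$ and $S'=-\log V$. Termwise integration gives, for $a\ge0$,
\begin{equation}\label{eq:U}
\EE U^a=\frac1{\zeta(2)}\sum_{j\ge1}\frac1{j(j+a)},\qquad\EE S=\kappa,\qquad\EE S^2<\infty.
\end{equation}
In particular $2\EE U=2/\zeta(2)>1$ and $2\EE U^2=3/(2\zeta(2))<1$. Throughout, we write
\[
f_k=k\beta_k,\qquad b(y)=b_{\lfloor y\rfloor},\qquad\Lambda(x)=x+\kappa\log x+\gamma .
\]

\subsection{Asymptotics of $b_k$}

\begin{proposition}\label{prop:b}
There is a constant $\gamma\in\mathbb R$ such that, as $x\to\infty$ and $k\to\infty$,
\[
\sqrt{c\,b(e^x)}=\Lambda(x)+O\Big(\frac{\log x}x\Big),\qquad f_k=\frac2c(\log k+\kappa\log\log k)+O(1).
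\]
\end{proposition}

The proof uses two lemmas. The first supplies regularity. Write $(a*a)(k)=\sum_{i=1}^{k-1}a_ia_{k-i}$, and note that if $a_1\ge\dots\ge a_k\ge0$, then
\begin{equation}\label{eq:conv}
(a*a)(k+1)-(a*a)(k)=a_ka_1-\sum_{i=1}^{k-1}a_i(a_{k-i}-a_{k+1-i})\le a_ka_1-a_k(a_1-a_k)=a_k^2.
\end{equation}

\begin{lemma}\label{lem:reg}
The sequence $\beta_k$ is positive and decreasing, the sequence $f_k$ is increasing, and
\begin{equation}\label{eq:osc}
\sum_{i=1}^k(f_k-f_i)\le k.
\end{equation}
Consequently $f_k\le b_k$, $f_{2k}\le f_k+2$ and $f_k\le C\log(2k)$.
\end{lemma}

\begin{proof}
We have $\beta_1=2$, and $\beta_k>0$ follows from \eqref{eq:bdef} by induction. Taking differences in $b_k^2-2b_k=\sum_{i+j\le k}\beta_i\beta_j$ gives
\begin{equation}\label{eq:diff}
\beta_k(b_k+b_{k-1}-2)=(\beta*\beta)(k).
\end{equation}
If $\beta_1\ge\dots\ge\beta_k$, then \eqref{eq:conv} and \eqref{eq:diff} yield $\beta_{k+1}(b_{k+1}+b_k-2)\le\beta_k(2b_k-2)$, so $\beta_{k+1}<\beta_k$.

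By symmetry, $k(\beta*\beta)(k)=2\sum_{i<k}f_i\beta_{k-i}$. Dividing \eqref{eq:diff} by $2\beta_k$ and rearranging, we get
\begin{equation}\label{eq:renewal}
\sum_{i=1}^{k-1}\beta_{k-i}\Big(1-\frac{f_i}{f_k}\Big)=1-\frac{\beta_k}2 .
\end{equation}
Suppose that $f_1\le\dots\le f_k$ but $f_{k+1}\le f_k$. Then
\[
1-\frac{\beta_{k+1}}2\le\sum_{i=1}^{k}\beta_{k+1-i}\Big(1-\frac{f_i}{f_k}\Big)\le\sum_{i=1}^{k-1}\beta_{k-i}\Big(1-\frac{f_i}{f_k}\Big)=1-\frac{\beta_k}2,
\]
which contradicts $\beta_{k+1}<\beta_k$. So $f$ is increasing. Inserting $\beta_{k-i}\ge f_k/k$ in \eqref{eq:renewal} proves \eqref{eq:osc}. Applied at $2k$, this gives $k(f_{2k}-f_k)\le2k$, and the logarithmic bound follows. Finally $k\beta_k\le b_k$ because $\beta$ decreases.
\end{proof}

The second lemma replaces sums over $\Delta_k$ by expectations.

\begin{lemma}\label{lem:disc}
There is $C$ such that, for all $k\ge1$ and $\chi:\Delta_k\to\mathbb R$,
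\[
\Big|\sum_{(i,j)\in\Delta_k}\frac{\chi(i,j)}{ij}-\zeta(2)\,\EE\chi(\lceil kU\rceil,\lceil kV\rceil)\Big|\le\frac{C\log(2k)}k\max|\chi|.
\]
\end{lemma}

\begin{proof}
The weights $w(i,j)=\zeta(2)\PP(\lceil kU\rceil=i,\lceil kV\rceil=j)$ are supported on $\Delta_k$ and sum to $\zeta(2)$. If $(i,j)\in\Delta_k$ and $i+j\ge k+2$, then $w(i,j)=\log\frac i{i-1}\log\frac j{j-1}\ge\frac1{ij}$. The remaining pairs satisfy $\sum_{i+j=k+1}\frac1{ij}=\frac{2H_k}{k+1}$, where $H_k$ is the harmonic number. Moreover,
\[
\sum_{\Delta_k}\frac1{ij}=H_k^2-\sum_{n=1}^k\frac{2H_{n-1}}n=\sum_{n=1}^k\frac1{n^2}\ge\zeta(2)-\frac1k.
\]
Therefore $\sum_{\Delta_k}|w(i,j)-\frac1{ij}|\le\frac1k+\frac{4H_k}{k+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:b}]
For $x\in\mathbb R$ let $h(x)=f_{\lceil e^x\rceil}$ and $B(x)=\int_0^xh$. By Lemma \ref{lem:reg}, $h$ is nondecreasing, $h\ge2$ and $h(x+\log2)\le h(x)+2$. Hence
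\begin{equation}\label{eq:lip}
0\le h(x)-h(x-s)\le2+3s\qquad(x\in\mathbb R,\ s\ge0).
\end{equation}
Let $x\ge0$. Since $f_j\log\frac j{j-1}=\beta_j+O(j^{-2}\log j)$, we have $B(x)=b(e^x)+O(1)$. Apply Lemma \ref{lem:disc} to the identity $2b_k=\sum_{\Delta_k}f_if_j/(ij)$ at $k=\lfloor e^x\rfloor$ and at $k+1$. As $h$ is monotone and $b_{k+1}-b_k\le2$, we obtain
\begin{equation}\label{eq:cont}
\zeta(2)\,\EE\big[h(x-S)h(x-S')\big]=2B(x)+O(1).
\end{equation}

We now smooth $B$, so that \eqref{eq:cont} becomes a differential equation. Let $A(x)=\EE B(x-S)$. Since $S$ has a density, $A$ is $C^1$, with $A'(x)=\EE h(x-S)\ge2$. By \eqref{eq:U} and \eqref{eq:lip},
\[
A'=h+O(1),\qquad B=A+\kappa h+O(1),\qquad\operatorname{Cov}\big(h(x-S),h(x-S')\big)=O(1).
\]
Thus \eqref{eq:cont} reads $\zeta(2)(A')^2=2A+2\kappa A'+O(1)$, that is,
\[
\big(\zeta(2)A'-\kappa\big)^2=cA+O(1).
\]
For large $x$ put $G=\sqrt{cA}$. Then $G\to\infty$ and $GG'=\zeta(2)A'>\kappa$. Taking square roots gives
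\[
G'=1+\frac\kappa G+O(G^{-2}).
\]
So $G\sim x$ and $(G-\kappa\log G)'=1+O(x^{-2})$. Integrating, we find a constant $\gamma_0$ with $G-\kappa\log G=x+\gamma_0+O(1/x)$, and hence
\[
G=x+\kappa\log x+\gamma_0+O(\log x/x).
\]
Finally, $h=A'+O(1)=2G/c+O(1)$ and $cB=G^2+c\kappa h+O(1)=(G+\kappa)^2+O(1)$. Both claims follow, with $\gamma=\gamma_0+\kappa$.
\end{proof}

\subsection{Construction of $\varphi$}

\begin{definition}
A \emph{cutoff} is a $C^1$ function $\psi:[0,\infty)\to[0,\infty)$ with $\psi(0)=1$ and $\psi(z)+z|\psi'(z)|=O(z^{-2})$ as $z\to\infty$. For a cutoff we set
\[
K\psi(z)=\EE\big[\psi(zU)\psi(zV)\big],\qquad\ell(\psi)=\int_0^\infty\big(\psi(z)-\indi_{\{z\le1\}}\big)\frac{dz}z.
\]
\end{definition}

By \eqref{eq:U}, there is a unique $\alpha\in(1,2)$ with $2\EE U^\alpha=1$. Label the two edges below each vertex of an infinite binary tree with an independent copy of $(U^\alpha,V^\alpha)$. Let $W_n$ be the sum, over all paths of length $n$ from the root, of the product of the labels. This is a martingale of mean $1$, and
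\[
\EE W_{n+1}^2\le2\EE U^{2\alpha}\,\EE W_n^2+2,\qquad2\EE U^{2\alpha}<1.
\]
So $W_n$ converges in $L^2$ to a variable $W\ge0$ of mean $1$. It satisfies $W\overset d=U^\alpha W'+V^\alpha W''$, where $W',W''$ are copies of $W$ independent of each other and of $(U,V)$. The probability $\PP(W=0)$ is less than $1$ and equals its own square, so $W>0$ almost surely. Define
\begin{equation}\label{eq:phi}
\varphi(z)=\EE\exp\big(-(\lambda z)^\alpha W\big),
\end{equation}
where $\lambda>0$ is fixed by the next lemma.

\begin{lemma}\label{lem:phi}
The function $\varphi$ is a positive decreasing cutoff with $K\varphi=\varphi$ and $\varphi'(0)=0$. Both $\varphi$ and $\varphi'$ decay faster than every power. There is a unique $\lambda$ for which $\ell(\varphi)=0$.
\end{lemma}

\begin{proof}
The equation for $W$ gives $K\varphi=\varphi$, which is \eqref{eq:wave}. Since $\EE W<\infty$ and $\alpha>1$, the function $\varphi$ is $C^1$ with $\varphi'(0)=0$. Since $W>0$, it decreases to $0$. As $\max(U,V)\ge1/2$,
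\[
\varphi(z)/\varphi(z/2)\le\EE\varphi\big(z\min(U,V)\big)\longrightarrow0\qquad(z\to\infty),
\]
so $\varphi$ decays faster than every power. The inequality $ye^{-y}\le Ce^{-2^{-\alpha}y}$ gives $z|\varphi'(z)|\le C\varphi(z/2)$. Finally, $\ell(\psi(\lambda\,\cdot))=\ell(\psi)-\log\lambda$ for every cutoff $\psi$.
\end{proof}

\section{Upper bound for $X_N$}\label{sec:upper}

Given a cutoff $\psi$, define
\[
\nu_m(j)=\beta_j\psi(je^{-m}),\qquad Z(m)=\sum_{j\ge1}\nu_m(j).
\]
We show below that $Z$ is eventually increasing and tends to infinity. For large $t$, let $m(t)$ be its inverse, so that $\mu_t=\nu_{m(t)}/t$ is a probability measure. We call $(\mu_t)$ the \emph{model} with cutoff $\psi$. Constants may depend on $\psi$ and on other fixed parameters, but never on $k$, $t$ or $N$.

For $0<\varepsilon\le1/2$ and $s\ge2$ let
\[
\psi^+_\varepsilon(z)=(1+\varepsilon z)^{-s}\,\varphi\Big(\frac z{1+\varepsilon z}\Big).
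\]
This is a cutoff. The aim of this section is the following bound.

\begin{proposition}\label{prop:upper}
Let $(\mu_t)$ be the model with cutoff $\psi_\varepsilon^+$, and let $0<q\le1$. Let $\rho$ be a law on $\NN$ with $\rho(1)>0$ and $F_\rho(k_0)\ge q$ for some $k_0$. Then there is a sequence $t_N=qN+O(\log N)$ such that
\[
F_{T^{N-1}\rho}(k)\ge qF_{\mu_{t_N}}(k)\qquad\text{for all }N,k\ge1.
\]
In particular, taking $\rho=\delta_1$ and $q=1$, we have $\PP(X_N\le k)\ge F_{\mu_{t_N}}(k)$.
\end{proposition}

The case $q<1$ is needed only in Section \ref{sec:other}. We first prove two lemmas for general cutoffs, which also serve for the lower bound.

\begin{lemma}\label{lem:riemann}
Let $g:(0,\infty)\to\mathbb R$ have finitely many discontinuities and satisfy $|g(z)|\le C\min(z^\delta,z^{-\delta})$ for some $\delta\in(0,1]$. Then, as $m\to\infty$,
\[
\sum_{j\ge1}\beta_j\,g(je^{-m})=\frac{2m}c\Big(\int_0^\infty g(z)\frac{dz}z+o(1)\Big).
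\]
\end{lemma}

\begin{proof}
Put $j(z)=\lceil ze^m\rceil$ and $z_m=j(z)e^{-m}\ge z$. The sum equals $\int_0^\infty f_{j(z)}\,g(z_m)z_m^{-1}dz$. For each $z$ we have $z_m\to z$, and $f_{j(z)}/m\to2/c$ by Proposition \ref{prop:b}. For $m\ge1$ we also have $f_{j(z)}/m\le C\log(2+z)$ and $|g(z_m)|/z_m\le C\min(z^{\delta-1},z^{-\delta-1})$. Dominated convergence applies.
\end{proof}

The series for $Z$ can be differentiated termwise, since the differentiated series converges locally uniformly. Lemma \ref{lem:riemann} with $g=\psi-\indi_{(0,1]}$ and with $g(z)=-z\psi'(z)$ gives
\begin{equation}\label{eq:Z}
Z(m)=b(e^m)+\frac{2m}c\big(\ell(\psi)+o(1)\big)\sim\frac{m^2}c,\qquad Z'(m)\sim\frac{2m}c.
\end{equation}
This justifies the definition of $m(t)$. Since $\psi$ is Lipschitz and $f$ is increasing, we also have
\begin{equation}\label{eq:bulkmodel}
|F_{\nu_m}(k)-b_k|\le Cf_k\,ke^{-m}\qquad(k\ge1).
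\end{equation}

Fix $q\in(0,1]$ and a sign $\sigma\in\{+1,-1\}$. For large $t$, define $t'$ by
\begin{equation}\label{eq:step}
\frac1{t'}=\frac1t-\frac q{t^2}\Big(1+\frac\sigma t\Big),
\end{equation}
and write $m=m(t)$ and $m'=m(t')$. By \eqref{eq:Z},
\begin{equation}\label{eq:stepsize}
t'=t+q+O(1/t),\qquad t\sim\frac{m^2}c,\qquad m'-m\sim\frac{qc}{2m}.
\end{equation}
We compare one step of the recursion with the step $t\mapsto t'$ of the model through
\[
R(t,k)=\frac{t^2}{q^2}\Big(F_{T(q\mu_t)}(k)-F_{q\mu_{t'}}(k)\Big).
\]

\begin{lemma}\label{lem:step}
Let $\psi$ be a cutoff and $L>0$. Assume that $\sigma\psi'(0)<0$ and that $\sigma(\psi-K\psi)>0$ on $(0,L]$. Then, for all large $t$, we have $\sigma R(t,k)\ge0$ for every $k\le Le^m$.
\end{lemma}

\begin{proof}
As $z\to0$, the ratio $(\psi(z)-K\psi(z))/z$ tends to $\psi'(0)(1-2\EE U)$, and $2\EE U>1$. By continuity there is therefore $\delta>0$ such that
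\begin{equation}\label{eq:strict}
\sigma\big(\psi(z)-K\psi(z)\big)\ge\delta z\qquad(0<z\le L).
\end{equation}
Let $z=ke^{-m}\le L$. By \eqref{eq:rec} and \eqref{eq:step},
\begin{equation}\label{eq:R}
R(t,k)=\frac\sigma tF_{\nu_m}(k)+I-J+D,
\end{equation}
where
\[
I=F_{\nu_m}(k)-b_k,\qquad J=\frac{t^2}{qt'}\big(F_{\nu_{m'}}(k)-F_{\nu_m}(k)\big),\qquad D=b_k-Q_{\nu_m}(k).
\]
All error terms below are uniform in $k$ as $t\to\infty$. By the mean value theorem and \eqref{eq:stepsize}, there is $\bar z=z(1+o(1))$ with $\bar z\le z$ such that
\begin{equation}\label{eq:J}
J=-(1+o(1))\,\frac m2\cdot\frac{\bar z}k\sum_{j\le k}f_j\,\psi'(\bar zj/k).
\end{equation}
Since $b_k=Q_\beta(k)$,
\begin{equation}\label{eq:D}
D=\frac12\sum_{(i,j)\in\Delta_k}\frac{f_if_j}{ij}\Big[1-\psi(zi/k)\psi(zj/k)\Big],
\end{equation}
and the bracket is $O(z)$.

\emph{Case 1: $z\le m^{-4}$.} By \eqref{eq:bulkmodel}, \eqref{eq:J}, \eqref{eq:D} and $f_k\le b_k$,
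\[
|I|+|J|+|D|\le Cmb_kz\le Cb_km^{-3}.
\]
On the other hand $F_{\nu_m}(k)/t\sim cb_km^{-2}$. So the first term of \eqref{eq:R} determines the sign.

\emph{Case 2: $m^{-4}<z\le L$.} Now $\log k\sim m$, so $f_k\sim2m/c$, and
\[
\frac m2f_k\sim t,\qquad\frac{\zeta(2)}2f_k^2\sim t.
\]
By \eqref{eq:bulkmodel}, $I=o(tz)$. By \eqref{eq:osc}, replacing each $f_j$ by $f_k$ in \eqref{eq:J} changes $J$ by $O(mz)$. Since $\psi'$ is uniformly continuous on $[0,L]$,
\[
-\frac{\bar z}k\sum_{j\le k}\psi'(\bar zj/k)=1-\psi(\bar z)+o(z)=1-\psi(z)+o(z).
\]
As $1-\psi(z)=O(z)$, it follows that $J=t\big(1-\psi(z)+o(z)\big)$.

Next, apply Lemma \ref{lem:disc} to \eqref{eq:D}, at the cost of an error $o(f_k^2z)$. In the resulting expectation, replacing $f_{\lceil kU\rceil}f_{\lceil kV\rceil}$ by $f_k^2$ costs $O(f_kz)$, because $\EE(f_k-f_{\lceil kU\rceil})=O(1)$ by \eqref{eq:lip}. Removing the ceilings inside $\psi$ costs $O(f_k^2z/k)$. Hence $D=t\big(1-K\psi(z)+o(z)\big)$. Altogether,
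\[
\sigma R(t,k)\ge t\Big(\sigma\big(\psi(z)-K\psi(z)\big)+o(z)\Big),
\]
which is positive for large $t$ by \eqref{eq:strict}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:upper}}

Let $\psi=\psi_\varepsilon^+$ and $\sigma=+1$. We have $\psi'(0)=-s\varepsilon<0$. For $z>0$, the inequality $U+V>1$ gives
\begin{equation}\label{eq:prod}
(1+\varepsilon zU)(1+\varepsilon zV)>1+\varepsilon z.
\end{equation}
Also $\frac{zu}{1+\varepsilon zu}\ge u\frac z{1+\varepsilon z}$ for $0<u\le1$. As $\varphi$ is positive and decreasing,
\[
K\psi(z)<(1+\varepsilon z)^{-s}\,K\varphi\Big(\frac z{1+\varepsilon z}\Big)=\psi(z).
\]
So Lemma \ref{lem:step} applies with every $L$. The next lemma treats the remaining values of $k$.

\begin{lemma}\label{lem:tail}
There is $L$ such that, for all large $t$, we have $R(t,k)\ge0$ for every $k>Le^m$.
\end{lemma}

\begin{proof}
Since $\mu_t$ and $\mu_{t'}$ both have mass $1$, the claim is equivalent to
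\begin{equation}\label{eq:tailgoal}
\sum_{j>k}\big(\mu_{t'}(j)-\mu_t(j)\big)\ge\frac q{t^2}Q_{\nu_m}(k).
\end{equation}
For $w\ge1/\varepsilon$ we have $-w\psi'(w)/\psi(w)\ge s\varepsilon w/(1+\varepsilon w)\ge1$. Take $L\ge2/\varepsilon$, and $t$ so large that $e^{m'-m}\le2$. Then $\nu_{m'}(j)\ge e^{m'-m}\nu_m(j)$ for all $j>k$. The sequence $\nu_m(j)$ decreases in $j$. By \eqref{eq:stepsize} and $c/2>1$, the left side of \eqref{eq:tailgoal} is therefore, for large $t$, at least
\[
\Big(\frac t{t'}e^{m'-m}-1\Big)\frac1t\sum_{j>k}\nu_m(j)\ge\frac q{mt}\,k\,\nu_m(2k).
\]

If $(i,j)\in\Delta_k$ and $i\le j$, then $j\ge\lceil k/2\rceil$, and each $i$ allows at most $i$ values of $j$. Lemma \ref{lem:riemann} with $g(z)=z\psi(z)$ thus gives
\[
Q_{\nu_m}(k)\le\nu_m(\lceil k/2\rceil)\sum_{i\ge1}i\,\nu_m(i)\le Cme^m\nu_m(\lceil k/2\rceil).
\]
Since $\beta_{2j}\ge\beta_j/2$ and $\psi(2w)\ge2^{-s}\varphi(1/\varepsilon)\psi(w)$, we have
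\[
\nu_m(\lceil k/2\rceil)\le C\nu_m(4\lceil k/2\rceil)\le C\nu_m(2k).
\]
Using $t\sim m^2/c$, we conclude that the right side of \eqref{eq:tailgoal} is at most $\frac q{mt}C_1e^m\nu_m(2k)$, where $C_1$ does not depend on $L$. Take $L=\max(C_1,2/\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
By Lemmas \ref{lem:step} and \ref{lem:tail}, there is $t_1$ such that $F_{T(q\mu_t)}\ge F_{q\mu_{t'}}$ and $t'\ge t+q/2$ for all $t\ge t_1$. Increase $t_1$ so that $F_{\mu_{t_1}}(k_0)\le b_{k_0}/t_1\le\rho(1)$. Then $F_\rho\ge F_{q\mu_{t_1}}$. Set $t_{N+1}=t_N'$. By \eqref{eq:stepsize}, $t_N=qN+O(\log N)$. The claim follows from \eqref{eq:mono} by induction on $N$.
\end{proof}

\section{Lower bound}\label{sec:lower}

For $0<\varepsilon\le1/2$ let
\[
\psi_\varepsilon^-(z)=\begin{cases}(1+\varepsilon z)\,\varphi\big(\frac z{1-\varepsilon z}\big),&z<1/\varepsilon,\\0,&z\ge1/\varepsilon.\end{cases}
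\]
The rapid decay of $\varphi$ and $\varphi'$ makes this function $C^1$ at $1/\varepsilon$, so it is a cutoff.

\begin{proposition}\label{prop:lower}
Let $(\mu_t)$ be the model with cutoff $\psi_\varepsilon^-$. There are $N_1$ and a sequence $t_N=N+O(\log N)$ such that
\[
\PP(X_N\le k)\le F_{\mu_{t_N}}(k)\qquad\text{for all }N\ge N_1,\ k\ge1.
\]
\end{proposition}

\begin{proof}
Let $\psi=\psi_\varepsilon^-$, $\sigma=-1$, $q=1$ and $L=3/(2\varepsilon)$. We check the hypotheses of Lemma \ref{lem:step}. First, $\psi'(0)=\varepsilon>0$. For $0<z<1/\varepsilon$ and $0<u\le1$ we have $\frac{zu}{1-\varepsilon zu}\le u\frac z{1-\varepsilon z}$. With \eqref{eq:prod}, this gives
\[
K\psi(z)>(1+\varepsilon z)\,K\varphi\Big(\frac z{1-\varepsilon z}\Big)=\psi(z).
\]
For $1/\varepsilon\le z\le L$ we have $K\psi(z)>0=\psi(z)$, because $\PP(U<2/3,\,V<2/3)>0$.

Hence, for large $t$, we have $F_{T\mu_t}(k)\le F_{\mu_{t'}}(k)$ whenever $k\le Le^m$. If $k>Le^m$ and $t$ is large, then $ke^{-m'}\ge1/\varepsilon$. In that case $F_{\mu_{t'}}(k)=1$ and the inequality is trivial. Fix $\tau$ such that $F_{T\mu_t}\le F_{\mu_{t'}}$, $t'\ge t+1/2$ and $\mu_t(1)>0$ for all $t\ge\tau$.

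It remains to start the induction. Since $(k,k)\in\Delta_k$, equation \eqref{eq:rec} gives $\sum_N\PP(X_N=k)^2\le2$. Thus $\PP(X_N\le k)\to0$ for every $k$. As $\mu_\tau$ has finite support and $\mu_\tau(1)>0$, there is $N_1$ with $\PP(X_{N_1}\le k)\le F_{\mu_\tau}(k)$ for all $k$. Set $t_{N_1}=\tau$ and $t_{N+1}=t_N'$, and conclude by \eqref{eq:mono} and \eqref{eq:stepsize}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Propositions \ref{prop:upper} and \ref{prop:lower}, for large $N$ the law of $X_N$ lies, in the stochastic order, between two measures of the form $\mu_{t_N}$. Their cutoffs are $\psi_\varepsilon^-$ and $\psi_\varepsilon^+$, and each has its own sequence $t_N=N+O(\log N)$. Let $\psi$ be either cutoff. By \eqref{eq:Z} and Proposition \ref{prop:b},
\[
\sqrt{cZ(m)}=\Lambda(m)+\ell(\psi)+o(1).
\]
Write $m_N=\log M_N=\sqrt{cN}-\kappa\log\sqrt{cN}-\gamma$. Since $\sqrt{ct_N}=\sqrt{cN}+o(1)$, we obtain
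\begin{equation}\label{eq:front}
m(t_N)=m_N-\ell(\psi)+o(1).
\end{equation}

\begin{proof}[Proof of (a)]
Take $\varepsilon=1/2$ and $s=2$. Applying \eqref{eq:bulkmodel} and \eqref{eq:front} to both models gives, uniformly in $k\ge1$,
\begin{equation}\label{eq:bulk}
N\,\PP(X_N\le k)=b_k\Big(1+O\Big(\frac{\log N}N\Big)\Big)+O\Big(\frac{f_k\,k}{M_N}\Big).
\end{equation}
Let $k=\lfloor e^x\rfloor$ with $1\le x\le m_N$. Proposition \ref{prop:b} gives $b_k=O(N)$, $f_k=O(\sqrt N)$ and $cb_k=\Lambda(x)^2+O(\log N)$. This proves (a).
\end{proof}

\begin{proof}[Proof of (b)]
We have $2m(t_N)/(ct_N)\sim2/\sqrt{cN}$. Apply Lemma \ref{lem:riemann} to $g=\psi\indi_{(y,\infty)}$, with $y$ slightly above and slightly below $ze^{\ell(\psi)}$. By \eqref{eq:front}, this yields
\begin{equation}\label{eq:edge}
\frac{\sqrt{cN}}2\sum_{j>zM_N}\mu_{t_N}(j)\longrightarrow\int_{ze^{\ell(\psi)}}^\infty\psi(w)\frac{dw}w .
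\end{equation}
Now fix $s\ge2$ and let $\varepsilon\to0$. Then $\psi_\varepsilon^\pm\to\varphi$ pointwise. Moreover, uniformly in $\varepsilon\le1/2$,
\begin{equation}\label{eq:dom}
|\psi_\varepsilon^\pm(w)-1|\le Cw\quad(w\le1),\qquad\psi_\varepsilon^\pm(w)\le Cw^{-s}\quad(w\ge1).
\end{equation}
The second bound follows from $\varphi(y)\le Cy^{-s}$ for $\psi_\varepsilon^+$, and from $\psi_\varepsilon^-(w)\le(1+w)\varphi(w)$ for $\psi_\varepsilon^-$. By dominated convergence, $\ell(\psi_\varepsilon^\pm)\to\ell(\varphi)=0$, and for both signs the right side of \eqref{eq:edge} tends to $\int_z^\infty\varphi(w)\,dw/w$.
\end{proof}

\begin{proof}[Proof of (c)]
We first show by induction that $k\mapsto\PP(X_N=k)$ is nonincreasing. This holds for $N=1$. Let $p$ be a nonincreasing probability mass function on $\NN$, and put $u(k)=\sum_{j\ge k}p(j)$. Then
\[
2\,Tp(k)=p(k)\big(u(k)+u(k+1)\big)+(p*p)(k).
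\]
The first term equals $2p(k)u(k+1)+p(k)^2$, and its value at $k+1$ is at most $2p(k)u(k+1)$. By \eqref{eq:conv}, the second term grows by at most $p(k)^2$ from $k$ to $k+1$. So $Tp$ is nonincreasing.

It suffices to prove (c) along an arbitrary sequence $k=k_N$, and we may pass to subsequences. If $k$ is bounded, the claim follows from \eqref{eq:bulk}. So assume that $k\to\infty$ and $k/M_N\to z\in[0,\infty]$, and set $\varphi(\infty)=0$. We claim that, for fixed $0<a<a'$,
\begin{equation}\label{eq:window}
\frac N{f_k}\,\PP(ak<X_N\le a'k)\longrightarrow\int_a^{a'}\varphi(zw)\frac{dw}w.
\end{equation}

If $z=0$, we use \eqref{eq:bulk}. Since $f_j\sim f_k$ uniformly for $j$ of order $k$, we have $b(a'k)-b(ak)\sim f_k\log(a'/a)$. Also $b(a'k)=O(f_k\log k)=O(f_k\sqrt N)$, so both error terms in \eqref{eq:bulk} are $o(f_k)$.

If $0<z<\infty$, then $N/f_k\sim\sqrt{cN}/2$. In this case \eqref{eq:window} follows from (b), which holds locally uniformly in $z$ by monotonicity.

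If $z=\infty$, then $N/f_k=O(\sqrt N)$, and $\sqrt N\,\PP(X_N>ak)\to0$ by (b). This proves \eqref{eq:window}.

For $0<\eta<1$, the monotonicity of the mass function gives
\[
\PP\big(k<X_N\le(1+\eta)k\big)\le\eta k\,\PP(X_N=k)\le\PP\big((1-\eta)k<X_N\le k\big).
\]
Multiply by $N/(\eta f_k)$, apply \eqref{eq:window}, and let $\eta\to0$. We obtain $N\,\PP(X_N=k)/\beta_k\to\varphi(z)$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
We begin with \eqref{eq:rate}. Let $d(x)=\PP(\log X_N\le x)-\min(x^2/(cN),1)$. For $0\le x\le1$ we have $d(x)=O(1/N)$. For $1\le x\le m_N$, part (a) gives
\[
d(x)=\frac{2\kappa x\log x}{cN}+O(N^{-1/2}).
\]
The main term is largest at $x=m_N$, where it equals $\kappa\log N/\sqrt{cN}+O(N^{-1/2})$. For $x\ge m_N$, part (b) gives
\[
|d(x)|\le1-\frac{m_N^2}{cN}+O(N^{-1/2})=\frac{\kappa\log N}{\sqrt{cN}}+O(N^{-1/2}).
\]
This proves \eqref{eq:rate}.

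For \eqref{eq:mom}, take $s=r+2$. For either model, Lemma \ref{lem:riemann} with $g(w)=w^r\psi(w)$ and \eqref{eq:front} give
\[
\frac{\sqrt{cN}}{2M_N^r}\sum_jj^r\mu_{t_N}(j)\longrightarrow e^{-r\ell(\psi)}\int_0^\infty w^{r-1}\psi(w)\,dw.
\]
The moment $\EE X_N^r$ lies between the moments of the two models. Let $\varepsilon\to0$ and use \eqref{eq:dom}.

Similarly, it is enough to prove the expansion \eqref{eq:Elog} for each of the two models, with $\varepsilon=1/2$ and $s=2$. Let $t=t_N$ and $m=m(t_N)$. Lemma \ref{lem:riemann} with $g(w)=(\psi(w)-\indi_{\{w\le1\}})\log w$ gives
\[
\sum_j\mu_t(j)\log j=m-\frac1t\sum_{j\le e^m}\beta_j(m-\log j)+O\Big(\frac mt\Big)=m-\frac1t\int_0^mb(e^x)\,dx+O(N^{-1/2}).
\]
The integral is $O(N^{3/2})$, so replacing $t$ by $N$ costs $O(\log N/\sqrt N)$. We have $m=m_N+O(1)$, and $1-b(e^x)/N=O(N^{-1/2})$ for $x=m_N+O(1)$. So replacing $m$ by $m_N$ in both places then costs $O(N^{-1/2})$. Next, for $x\ge2$,
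\[
\frac d{dx}\Big(\frac{\Lambda^3}3-\frac{\kappa\Lambda^2}2\Big)=(\Lambda^2-\kappa\Lambda)\Big(1+\frac\kappa x\Big)=\Lambda^2+O(\log x)=c\,b(e^x)+O(\log x).
\]
Since $\Lambda(m_N)=\sqrt{cN}+O(\log N/\sqrt N)$, it follows that
\[
\frac1N\int_0^{m_N}b(e^x)\,dx=\frac{\sqrt{cN}}3-\frac\kappa2+O\Big(\frac{\log N}{\sqrt N}\Big).
\]
Subtracting this from $m_N$ gives \eqref{eq:Elog}.
\end{proof}

\section{Other leaf values and some questions}\label{sec:other}

Give the leaves independent copies of a random variable $\xi\in[0,\infty)$, independent of the coins. Let $X_N^\xi$ be the value at the root, computed with the same coins as $X_N$. Auffinger and Cable \cite[Section 5]{AC} asked how $X_N^\xi$ depends on the law of $\xi$, and their simulations pointed to the bottom of the support. Morfe \cite{Morfe} answered this question for $\log X_N^\xi/\sqrt N$, whose limit law is the same for all $\xi$ with values in $(0,\infty)$. The bottom of the support becomes visible at our precision, and no moment condition is needed.

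\begin{theorem}\label{thm:leaves}
Let $a$ be the minimum of the support of $\xi$. Then $X_N^\xi/X_N\to a$ in probability.
\end{theorem}

\begin{proof}
Fix $a'>a$. Let $Y_N$ be the root value when each leaf value $\xi$ is replaced by $\max(1,\lceil\xi/a'\rceil)$. The law $\rho$ of the new leaf values satisfies $\rho(1)>0$. Since sum and minimum are monotone and homogeneous,
\[
X_N\le Y_N,\qquad aX_N\le X_N^\xi\le a'Y_N .
\]
It therefore suffices to show that $Y_N/X_N\to1$ in probability.

Fix $0<\theta<1$ and $q\in(\theta^2,1)$, and put $y=\theta\sqrt{cN}$. Proposition \ref{prop:upper} applies to $\rho$ and $q$, and $m(t_N)\sim\sqrt{cqN}$ by \eqref{eq:Z}. Together with \eqref{eq:bulkmodel} and \eqref{eq:bulk}, it gives, uniformly for $k\le e^y$,
\[
\PP(Y_N\le k)\ge\frac{b_k}N-O\Big(\frac{\log N}N\Big)\ge\PP(X_N\le k)-O\Big(\frac{\log N}N\Big).
\]
Hence
\[
\EE\big[\min(\log Y_N,y)-\min(\log X_N,y)\big]=\int_0^y\big(\PP(X_N\le e^x)-\PP(Y_N\le e^x)\big)\,dx=O\Big(\frac{\log N}{\sqrt N}\Big).
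\]
The variable under the expectation is nonnegative. For $\delta>0$, Markov's inequality and Theorem \ref{thm:main}(a) now give
\[
\limsup_{N\to\infty}\PP\big(\log Y_N-\log X_N>\delta\big)\le\lim_{N\to\infty}\PP(\log X_N>y-\delta)=1-\theta^2.
\]
Let $\theta\to1$.
\end{proof}

The following questions remain open.
\begin{enumerate}[(a)]
\item Does $\gamma$ have a closed form?
\item How fast may $z=z_N$ grow while Theorem \ref{thm:main}(b) remains valid?
\item If $\xi>0$ almost surely but $a=0$, at what rate does $X_N^\xi/X_N$ tend to zero?
\item What is the analogue of Theorem \ref{thm:main} for the effective resistance of the critical series-parallel graph?
\end{enumerate}

\end{document}
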